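\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\begin{document}
\title[Multilinear commutators]{Orders of products of multilinear commutators in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Let $w$ be a multilinear commutator word and $G$ a finite group. We characterize $p$-nilpotency and nilpotency of $w(G)$ by the orders of products of two $w$-values. This solves a problem of Contreras Rojas, Grazian and Monetta and confirms a conjecture of Bastos, Monetta and Shumyatsky. We also show that $G$ is soluble if and only if no element $g\neq1$ is a product of two commutators of conjugates of $g$. Wilson proved this with 56 commutators in place of two.
\end{abstract}
\maketitle

\section{Introduction}
Given a group word $w=w(x_1,\dots,x_n)$ and a group $G$, the elements $w(g_1,\dots,g_n)$ with $g_i\in G$ are the $w$-values of $G$, and they generate the verbal subgroup $w(G)$. We are interested in multilinear commutator words. A single variable is such a word, and so is $[\alpha,\beta]$ whenever $\alpha$ and $\beta$ are multilinear commutator words in disjoint sets of variables. The lower central words $\gamma_k$ and the derived words $\delta_k$ are the standard examples. All groups in this paper are finite, $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed.

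Baumslag and Wiegold \cite{bw} observed that $G$ is nilpotent if $|xy|=|x||y|$ for all elements $x,y$ of coprime orders. Bastos and Shumyatsky \cite{bs} obtained the analogous criterion for $G'$, with $x$ and $y$ commutators. Bastos, Monetta and Shumyatsky \cite{bms} extended it to the words $\gamma_k$. They showed that it fails for some words, and conjectured that it holds for all multilinear commutator words. The case where $w=\delta_k$ and $G$ is soluble was settled in \cite{as}.

Contreras Rojas, Grazian and Monetta \cite{cgm} introduced a version for one prime. A group satisfies $P(w,p)$ if $p$ divides $|xy|$ whenever $x$ is a $w$-value of order prime to $p$ and $y$ is a $w$-value of order divisible by $p$. They proved that $P(w,p)$ is equivalent to $p$-nilpotency of $w(G)$ when $w=\gamma_k$, and when $w=\delta_k$ and $G$ is soluble. They asked whether this is so for every multilinear commutator word and every finite group \cite[Problem 21.35]{kour}.

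We answer both questions affirmatively (Theorems \ref{pnil} and \ref{nil}). The same method reduces from 56 to 2 the number of commutators in Wilson's first-order characterization of finite soluble groups (Theorem \ref{two}).

Call an element of $G$ \emph{stable} if it is a $\delta_k$-value for every $k$. The condition $P(w,p)$ says nothing about a group without nontrivial $w$-values of $p'$-order, so our first task is to find stable $p'$-elements in an arbitrary nonsoluble group. We use an idea of Shumyatsky \cite{shu}: if a deep commutator acts coprimely on a subgroup, then repeated commutation produces deep commutators inside that subgroup. In \cite{shu} this is applied to local subgroups of the minimal simple groups. The commutators considered there may be raised to powers at each step, which gives control of their orders when they are lifted from a quotient. A power of a $\delta_k$-value need not be a $\delta_k$-value, so we supply a lifting argument. In soluble groups there is a different obstacle, since for general $w$ we cannot assume that a commutator of two $w$-values is a $w$-value. There we apply the same idea to values of subwords of $w$, chosen so that they all induce the same coprime automorphism.

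From now on $w$ denotes a multilinear commutator word. The following facts will be used without comment. The set of $w$-values is closed under conjugation, and under inversion because $[a,b]^{-1}=[a^b,b^{-1}]$. Every $w$-value of a quotient of $G$ is the image of a $w$-value of $G$. If $k$ is large enough, every $\delta_k$-value is a $w$-value. Hence stable elements are $w$-values, and $G$ is soluble whenever $w(G)$ is. A commutator of two stable elements is stable.

\section{Stable elements}
The first lemma isolates the form in which we use the idea of \cite{shu}. Note that $[a,a^u]=[a,[a,u]]$ in any group.

\begin{lemma}\label{cop} Let $a$ be an element normalizing a subgroup $Q$.
\begin{enumerate}
\item If $Q$ is abelian and $C_Q(a)=1$, then every element of $Q$ has the form $[a,a^u]$ with $u\in Q$.
\item If $Q$ is a $p$-group and $a$ is a $p'$-element not centralizing $Q$, then there is $u\in Q$ such that $[a,a^u]$ and all the commutators $[u,a,\dots,a]$ are nontrivial.
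\end{enumerate}
\end{lemma}
\begin{proof} In (1) the map $u\mapsto[a,u]$ is an automorphism of $Q$. In (2) put $V=Q/\Phi(Q)$. Then $[V,a]\neq1$, and commutation with $a$ is an automorphism of $[V,a]$. Take for $u$ a preimage of a nontrivial element of $[V,a]$.
\end{proof}

Calculations like the next one are a standard tool for lifting relations through abelian normal subgroups; compare \cite{gt}. Recall that if $N$ is abelian and normal, then $[N,g][N,h]=[N,\langle g,h\rangle]$.

\begin{lemma}\label{var} Let $N$ be an abelian normal subgroup of $G$ and $a,b\in G$. Then
$$\{[an,bm] : n,m\in N\}=[a,b]\,[N,\langle a,b\rangle].$$
\end{lemma}
\begin{proof} Put $c=[a,b]$. We have $[an,bm]=c\,(m^an)^{-c}\,n^bm$. In additive notation the factor following $c$ is $n(b-c)+m(1-ac)$, and so it ranges over $[N,c^{-1}b][N,ac]$. The elements $c^{-1}b=b^{ab}$ and $ac=a^{ab}$ generate $\langle a,b\rangle$.
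\end{proof}

If $H$ is nonsoluble and all its proper subgroups are soluble, then every proper normal subgroup of $H$ lies in $\Phi(H)$, and $H/\Phi(H)$ is a minimal simple group. By Thompson's theorem \cite{thompson}, every minimal simple group $S$ occurs in the following table. In each case we single out a normal subset $X(S)$.
\[
\begin{array}{l|l}
S & X(S)\\ \hline
L_2(q),\ q\geq4\text{ even} & \text{the nontrivial elements of odd order}\\
L_2(q),\ q\geq13\text{ odd} & \text{all nontrivial elements}\\
L_2(7) & \text{the class of elements of order }3\\
L_3(3) & \text{the class of regular unipotent elements}\\
Sz(q),\ q\geq8 & \text{all nontrivial elements}
\end{array}
\]

Suppose that $S=L_2(q)$ is minimal simple. By Dickson's theorem \cite[II.8.27]{hu}, a proper subgroup of $S$ lies in a Borel subgroup or in a dihedral subgroup, or else $q$ is odd and the subgroup is isomorphic to $A_4$ or $S_4$. This gives the following test for generation.

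\medskip
\noindent $(*)$ \emph{Let $a,b\in SL_2(q)$ have nonzero traces, and let $\operatorname{tr}[a,b]\neq2$. If $q$ is odd, suppose also that the image of $\langle a,b\rangle$ in $S$ has an element of order greater than $4$. Then this image is $S$.}
\medskip

Indeed, a pair from a Borel subgroup has a commutator of trace 2. Also $[a,b]\neq\pm1$, since anticommuting invertible matrices have trace zero. Thus the images of $a$ and $b$ do not commute. As neither is an involution, they do not lie in a dihedral subgroup.

For $L_2(q)$ the trace computation in the next proof is well known, and more precise results can be found in \cite{mw}.

\begin{lemma}\label{gen} Let $S$ be a minimal simple group. Every $x\in X(S)$ can be written as $[a,b]$, where $a,b\in X(S)$ and $\langle a,b\rangle=S$.
\end{lemma}
\begin{proof} Let first $S=L_2(q)$. For $a=\operatorname{diag}(s,s^{-1})$ and $b=(b_{ij})$ in $SL_2(q)$ we have
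$$\operatorname{tr}[a,b]=2-(s-s^{-1})^2b_{12}b_{21}.$$
Suppose that $q\neq7$. Choose a preimage of $x$ in $SL_2(q)$ with trace $\tau\neq2$. Let $s$ generate $\mathbb F_q^*$, and put
$$e=\frac{2-\tau}{(s-s^{-1})^2},\qquad b=\begin{pmatrix}z&1\\ e&(1+e)/z\end{pmatrix},$$
where $z\neq0$ is chosen so that $\operatorname{tr}b\neq0$. This excludes at most two values of $z$. Then $\operatorname{tr}[a,b]=\tau$, and if $q$ is odd the image of $a$ has order $(q-1)/2\geq6$. By $(*)$ the images of $a$ and $b$ generate $S$, and they lie in $X(S)$. The matrix $[a,b]$ is not scalar, so it is conjugate in $GL_2(q)$ to the chosen preimage of $x$. Since $X(S)$ is invariant under $GL_2(q)$, the claim follows.

If $q=7$, take $a=\operatorname{diag}(2,4)$ and $b=\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$. The matrices $a$, $b$ and $[a,b]$ have trace $-1$, and hence order 3. The maximal subgroups of $S$ are of type $S_4$ or $7{:}3$, and neither type contains such a pair.

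In $S=L_3(3)=SL_3(3)$ take
\begin{equation}\label{mat}
a=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\quad
b=\begin{pmatrix}1&1&2\\0&1&1\\0&0&1\end{pmatrix},\quad
[a,b]=\begin{pmatrix}1&1&2\\2&0&1\\2&2&2\end{pmatrix}.
\end{equation}
Each of these matrices is unipotent with a single Jordan block. The maximal subgroups of $S$ are of type $S_4$, $13{:}3$ or $3^2{:}GL_2(3)$ \cite{atlas}. In the first two, a commutator of elements of order 3 never has order 3. In the third, such a commutator lies in $3^2{:}Q_8$, whose elements of order 3 are transvections. So $\langle a,b\rangle=S$.

Finally let $S=Sz(q)$. The facts that we use about this group are in \cite{suz}. It has order $q^2(q^2+1)(q-1)$, and a nontrivial element lies in at most two of the $q^2+1$ Borel subgroups. Let $t$ have order $q-1$ and let $C$ be its conjugacy class. Then $C=C^{-1}$, $C_S(t)=\langle t\rangle$, and $t$ lies in exactly two Borel subgroups. Thus each Borel subgroup contains $2q^2$ elements of $C$.

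A nonprincipal irreducible character $\chi$ with $\chi(t)\neq0$ either is the Steinberg character or is induced from a linear character of a Borel subgroup. In both cases $\chi(1)\geq q^2$ and $|\chi(x)|\leq2$. Since $\sum_\chi|\chi(t)|^2=q-1$, the number of pairs $(t_1,t_2)\in C\times C$ with $t_1t_2=x$ is
$$\frac{|S|}{(q-1)^2}\sum_\chi\frac{\chi(t)^2\overline{\chi(x)}}{\chi(1)}>q^3\Bigl(1-\frac2q\Bigr)\geq6q^2.$$
As $S$ is minimal simple, a maximal subgroup meeting $C$ is a Borel subgroup or is dihedral of order $2(q-1)$. Hence two elements of $C$ that do not generate $S$ lie in a common Borel subgroup. This accounts for at most $4q^2$ of our pairs. Therefore
\begin{equation}\label{sz}
x=t_1t_2\quad\text{for some }t_1,t_2\in C\text{ with }\langle t_1,t_2\rangle=S.
\end{equation}
Put $a=t_1^{-1}$ and choose $b$ with $a^b=t_2$. Then $x=[a,b]$ and $\langle a,b\rangle=S$.
\end{proof}

\begin{lemma}\label{loc} Let $S$ be a minimal simple group and $p$ a prime. There are $a,b\in X(S)$ and a nontrivial abelian $p'$-subgroup $Q$ of $S$ such that
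\begin{enumerate}
\item the element $y=[a,b]$ normalizes $Q$, and $C_Q(y)=1$;
\item $N=C_N(Q)+[N,\langle a,b\rangle]$ for every irreducible $\mathbb F_pS$-module $N$.
\end{enumerate}
\end{lemma}
\begin{proof} Condition (2) is automatic if $\langle a,b\rangle=S$. By Lemma \ref{gen} it is therefore enough to find $Q$ and $y\in X(S)$ satisfying (1). We can do this in all cases but one.

Let $p$ be odd. In $Sz(q)$, and in $L_2(q)$ with $q$ even, let $Q$ be the centre of a Sylow 2-subgroup and $y$ an element of order $q-1$ normalizing it. In $L_2(q)$ with $q$ odd take a subgroup $Q\langle y\rangle\cong A_4$. In $L_3(3)$ let $Q$ be the diagonal four-group and $y$ a permutation matrix of order 3.

Let $p=2$. In $L_2(q)$ with $q$ odd take for $Q\langle y\rangle$ a Borel subgroup, with $|Q|=q$ and $|y|=(q-1)/2$. In $Sz(q)$ take $Q$ cyclic of order $q-1$ and an involution $y$ inverting it. In $L_3(3)$, acting on $\mathbb F_{27}$, let $Q$ be the subgroup of order 13 in $\mathbb F_{27}^*$ and $y$ the Frobenius automorphism. In a normal basis $y$ is a permutation matrix of order 3, so $y\in X(S)$.

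There remains the case $p=2$, $S=L_2(q)$ with $q$ even. Let $S$ act on the projective line. Let $Q$ be the stabilizer of the points $0$ and $\infty$, and let $B$ be the stabilizer of the point $1$. The involution $y\colon z\mapsto1/z$ inverts $Q$ and lies in $O_2(B)$. Take $a\in B$ of order $q-1$. By Lemma \ref{cop}, $y=[a,b]$ for a $B$-conjugate $b$ of $a$. Since $\langle a\rangle$ is transitive on the involutions of $B$, we have $\langle a,b\rangle=B$.

To prove (2), suppose that $\lambda\in N^*$ vanishes on $C_N(Q)+[N,B]$. Then $\lambda$ is fixed by $B$, so its images under $S$ form a family $(\lambda_z)$ indexed equivariantly by the projective line, with $\lambda_1=\lambda$. The group $Q$ permutes the points other than $0,\infty$ regularly. Since $\lambda$ vanishes on $\sum_{t\in Q}nt$ for every $n\in N$, we get $\sum_{z\neq0,\infty}\lambda_z=0$. By double transitivity, the sum of the $\lambda_z$ over the complement of any two points is zero. Comparing these sums, we see that all the $\lambda_z$ are equal. As $q-1$ is odd, $\lambda=0$.
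\end{proof}

We are ready for the main result of this section.

\begin{theorem}\label{stable} Let $G$ be a nonsoluble finite group and $p$ a prime. Then $G$ has a stable $p'$-element outside its soluble radical.
\end{theorem}
\begin{proof} Suppose first that $G$ has a normal $p$-subgroup $M$ such that $S=G/M$ is minimal simple. Choose $a,b,Q$ as in Lemma \ref{loc}. By the Schur--Zassenhaus theorem, some subgroup $\widetilde Q$ of $G$ maps isomorphically onto $Q$. We will show that every element of $\widetilde Q$ is stable.

Call a $2^k$-tuple of elements of $S$ \emph{full} if $k=0$, or if both its halves are full and their $\delta_{k-1}$-values generate $S$. Fix $k$. By Lemma \ref{gen} there are full tuples whose $\delta_k$-values are $a$ and $b$. We claim that they can be lifted to tuples in $G$ whose $\delta_k$-values $\tilde a,\tilde b$ satisfy $[\tilde a,\tilde b]\in N_G(\widetilde Q)$.

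We use induction on $|M|$, the case $M=1$ being clear. Let $N\leq M$ be a minimal normal subgroup of $G$. Then $N\leq Z(M)$, and $N$ is an irreducible $\mathbb F_pS$-module. By induction we can choose the lifts so that $z=[\tilde a,\tilde b]$ normalizes $\widetilde QN$. If $N$ is central in $G$, then $z$ normalizes $\widetilde Q$, as required.

Suppose that $N$ is not central, so that $[N,S]=N$. By conjugacy of complements, $zn$ normalizes $\widetilde Q$ for some $n\in N$. By Lemma \ref{loc}(2) we may take $n\in[N,\langle a,b\rangle]$. Now multiply the entries of our two tuples by arbitrary elements of $N$. The definition of a full tuple and $k$ applications of Lemma \ref{var} show that the $\delta_k$-values range independently over the whole cosets $\tilde aN$ and $\tilde bN$. One more application shows that their commutator can be made equal to $zn$. This proves the claim.

Thus there is a $\delta_k$-value that normalizes $\widetilde Q$ and has no nontrivial fixed points in it. By Lemma \ref{cop}(1), every element of $\widetilde Q$ is a $\delta_{k+1}$-value. Since $k$ was arbitrary, these elements are stable.

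In the general case let $H$ be a minimal nonsoluble subgroup of $G$, and put $O=O_{p'}(\Phi(H))$. As $\Phi(H)$ is nilpotent, the above applies to $H/O$. It gives a coset of $O$ outside $\Phi(H)$ that consists of $p'$-elements and contains a $\delta_k$-value for each $k$. The sets of $\delta_k$-values form a descending chain, so this finite coset contains a stable element. Finally, the soluble radical of $G$ meets $H$ in a subgroup of $\Phi(H)$.
\end{proof}

\section{Products of $w$-values}
If $A_1,\dots,A_n$ are normal subgroups of a group $K$, we write $w(A_1,\dots,A_n)$ for the subgroup obtained by forming commutator subgroups according to the bracketing of $w$. For a normal subgroup $R$ we put
$$w(K;R)=\prod_{i=1}^n w(K,\dots,K,R,K,\dots,K),$$
where in the $i$th factor $R$ occupies the $i$th place. The following facts are standard.

\begin{lemma}\label{std} Let $A_1,\dots,A_n,R$ be normal subgroups of $K$.
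\begin{enumerate}
\item The subgroup $w(A_1,\dots,A_n)$ is generated by the elements $w(a_1,\dots,a_n)$ with $a_i\in A_i$.
\item $[w(A_1,\dots,A_n),R]\leq\prod_i w(A_1,\dots,[A_i,R],\dots,A_n)$. In particular, $[w(K),R]\leq w(K;R)$.
\item If $K=K_0R$ for a subgroup $K_0$, then $w(K)=w(K_0)w(K;R)$.
\end{enumerate}
\end{lemma}
\begin{proof} Parts (1) and (2) follow by induction on $n$. For (1), use that $[\langle X\rangle,\langle Y\rangle]$ is generated by the elements $[x,y]$ with $x\in X$, $y\in Y$ whenever $X$ and $Y$ are normal subsets. For (2), use the Three Subgroup Lemma. Next, if $E,C$ are normal subgroups, $e\in E$ and $c\in C$, then
\begin{equation}\label{cong}
[ge,c]=[g,c]^e[e,c]\equiv[g,c]\pmod{[E,C]}
\end{equation}
for all $g\in K$. By induction, multiplying one argument of $w$ by an element of $R$ does not change the value modulo $w(K;R)$. This gives (3).
\end{proof}

Fix a variable $x_i$ of $w$. Up to the order of the two entries in each bracket, $w$ has the form $[x_i,\sigma_1,\dots,\sigma_s]$, where the $\sigma_j$ are multilinear commutator words. We call them the \emph{branches} of $w$ at $x_i$. Since the sets of values are closed under inversion, $[g,h_1,\dots,h_s]$ is a $w$-value whenever $g$ is arbitrary and each $h_j$ is a $\sigma_j$-value.

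The next lemma is in the spirit of the linearization of multilinear commutators in \cite{fm}.

\begin{lemma}\label{line} Let $r$ be a prime and $R$ a normal $r$-subgroup of $K$ such that $w(K;R)\neq1$. Then $Z(R)$ has a subgroup of order $r$ consisting of $w$-values of $K$.
\end{lemma}
\begin{proof} Choose normal subgroups $A_1,\dots,A_n$ of $K$, at least one of them contained in $R$, such that $w(A_1,\dots,A_n)\neq1$ and $\sum|A_l|$ is as small as possible. Since $R$ is nilpotent and normal, $[A_l,R]<A_l$ for each $l$. Therefore
\begin{equation}\label{min}
w(A_1,\dots,[A_l,R],\dots,A_n)=1\quad\text{for all }l.
\end{equation}
Let $A_i\leq R$, and let $\sigma_1,\dots,\sigma_s$ be the branches at $x_i$. Denote by $C_j$ the subgroup obtained by substituting the relevant $A_l$ in $\sigma_j$. Put $B_0=A_i$ and $B_j=[B_{j-1},C_j]$. All the $B_j$ lie in $R$, and $B_s=w(A_1,\dots,A_n)$. Lemma \ref{std}(2), applied to the subword that defines $B_j$, together with \eqref{min} gives
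\begin{equation}\label{van}
[B_j,R,C_{j+1},\dots,C_s]=1\quad\text{for }0\leq j\leq s.
\end{equation}
In particular $B_s\leq Z(R)$.

By Lemma \ref{std}(1) we can choose $\sigma_j$-values $h_j\in C_j$ such that $[a,h_1,\dots,h_s]\neq1$ for some $a\in A_i$. Write $\varphi_j(a)=[a,h_1,\dots,h_j]$. Put $E_0=1$ and $E_j=[B_j,R][E_{j-1},C_j]$. Using \eqref{cong} and the identity $[bb',h]=[b,h]^{b'}[b',h]$, we obtain by induction on $j$ that
$$\varphi_j(aa')\equiv\varphi_j(a)\varphi_j(a')\pmod{E_j}\quad\text{for }a,a'\in A_i.$$
By \eqref{van}, $E_s=1$. Thus $\varphi_s$ is a nontrivial homomorphism from $A_i$ to $Z(R)$, and its image consists of $w$-values.
\end{proof}

We will treat the two questions together by means of the following condition on $G$.

\medskip
\noindent $(C_p)$ \emph{If $x$ and $y$ are $w$-values, $x$ is a $p'$-element and $y$ is a nontrivial $p$-element, then $xy$ is not conjugate to $x$.}
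\medskip

Since $x[x,v]=x^v$, this condition implies that, for a $w$-value $x$ of $p'$-order, no commutator $[x,v]$ is a nontrivial $w$-value of $p$-power order.

\begin{lemma}\label{cent} Let $G$ satisfy $(C_p)$. If a stable $p'$-element $x$ normalizes a $p$-subgroup $P$, then $x$ centralizes $P$.
\end{lemma}
\begin{proof} For $u\in P$, the element $[x,x^u]=[x,[x,u]]$ is stable and lies in $P$. It is therefore trivial. Now apply Lemma \ref{cop}(2).
\end{proof}

Soluble groups have no nontrivial stable elements, and for them we use the following substitute.

\begin{lemma}\label{sol} Let $G$ satisfy $(C_p)$, and let $K$ be a soluble subgroup normalizing a $p$-subgroup $P$. Then $w(K)$ induces a $p$-group of automorphisms of $P$.
\end{lemma}
\begin{proof} Keeping $G$ and $P$ fixed, let $K$ be a counterexample of least order. Since $F(K)>\Phi(K)$, there is a prime $r$ such that $R=O_r(K)$ has a proper supplement $K_0$ in $K$. We have $w(K)=w(K_0)w(K;R)$, and $w(K_0)$ induces a $p$-group on $P$. Hence $r\neq p$, and one of the factors
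$$D=w(K,\dots,R,\dots,K)=[R,\sigma_1(K),\dots,\sigma_s(K)]$$
acts nontrivially on $P$. Here the $\sigma_j$ are the branches at the variable replaced by $R$. By coprime action, $D$ acts nontrivially on some chief factor $V$ of $PK$ inside $P$. This factor is an irreducible $\mathbb F_pK$-module. Put $R_0=C_R(V)$ and let $Z/R_0=\Omega_1(Z(R/R_0))$.

By Lemma \ref{std}(2), $D\leq[R,\sigma_j(K)]\leq\sigma_j(K;R)$ for each $j$. Since $D\not\leq R_0$, Lemma \ref{line} applies in $K/R_0$ to each of the words $w,\sigma_1,\dots,\sigma_s$. So for each of these words, $Z/R_0$ has a subgroup of order $r$ consisting of values of that word.

Let $V_0$ be an irreducible $Z$-submodule of $V$, and put $Y=C_Z(V_0)$. As $V$ is irreducible for $K$, we have $C_V(Z)=0$, and so $|Z:Y|=r$. For the same reason the intersection of the $K$-conjugates of $Y$ centralizes $V$, and hence equals $R_0$. It follows that every subgroup of order $r$ in $Z/R_0$ has a $K$-conjugate that complements $Y/R_0$. Fix a coset of $Y$ in $Z$ other than $Y$. We conclude that this coset contains a $w$-value $x$, and also a $\sigma_j$-value $h_j$ for every $j$.

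The subgroup $P_1=C_P(Y)$ is normalized by $Z$, and the elements $x,h_1,\dots,h_s$ all induce the same automorphism of it. By coprime action $P_1$ covers $C_V(Y)$, which contains $V_0$. So this automorphism is nontrivial. By Lemma \ref{cop}(2) there is $u\in P_1$ such that
$$y=[u,\underbrace{x,\dots,x}_{s+1}]=[[u,x],h_1,\dots,h_s]\neq1.$$
The second expression shows that $y$ is a $w$-value. The first shows that $y^{-1}=[x,v]$ for some $v\in P$. Since $x$ is an $r$-element, this contradicts $(C_p)$.
\end{proof}

Liebeck, O'Brien, Shalev and Tiep proved that all elements of a nonabelian finite simple group are commutators \cite{ore}. They also proved that all noncentral elements of a finite quasisimple group $G$ are commutators, unless $G/Z(G)$ is one of
\begin{equation}\label{exc}
A_6,\quad A_7,\quad L_3(4),\quad U_4(3);
\end{equation}
see \cite{quasi}. This is our only use of the full classification of finite simple groups. Each group in \eqref{exc} has a proper subgroup isomorphic to $A_5$, and its Schur multiplier is a $\{2,3\}$-group \cite{atlas}.

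\begin{lemma}\label{qs} Let $G$ be a quasisimple group of order divisible by $p$ that satisfies $(C_p)$. Then $Z(G)\neq1$ and $G/Z(G)$ is one of the groups \eqref{exc}.
\end{lemma}
\begin{proof} All elements of $G/Z(G)$ are stable, so each coset of $Z(G)$ contains a stable element. Hence all commutators of $G$ are stable. If the conclusion is false, all noncentral elements of $G$ are therefore stable. By Lemma \ref{cent}, every $p'$-element then centralizes each $p$-subgroup that it normalizes. By the theorem of Frobenius, $G$ is $p$-nilpotent. This is impossible for a perfect group of order divisible by $p$.
\end{proof}

We can now solve the problem of Contreras Rojas, Grazian and Monetta.

\begin{theorem}\label{pnil} Let $w$ be a multilinear commutator word, $p$ a prime and $G$ a finite group. Then $w(G)$ is $p$-nilpotent if and only if $G$ satisfies $P(w,p)$.
\end{theorem}
\begin{proof} If $w(G)$ is $p$-nilpotent, its $p'$-elements form a subgroup, and $P(w,p)$ follows. For the converse, let $G$ be a counterexample of least order. The property $P(w,p)$ implies $(C_p)$ and passes to subgroups. It also passes to $G/O_{p'}(G)$, because an element has $p'$-order exactly when its image does. Hence $O_{p'}(G)=1$. Let $R$ be the soluble radical of $G$ and put $P=O_p(G)$. Then $P=F(R)$, and so $C_R(P)\leq P$.

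If $G=R$, Lemma \ref{sol} shows that $w(G)$ is a $p$-group, a contradiction. So $G$ is not soluble. If $H$ is a proper normal subgroup, then $w(H)$ is $p$-nilpotent and normal in $G$. Thus $w(H)$ is a $p$-group and $H$ is soluble. It follows that $G$ is perfect and that $R$ is its unique maximal normal subgroup.

By Theorem \ref{stable} there is a stable $p'$-element outside $R$, and by Lemma \ref{cent} it centralizes $P$. Hence $C_G(P)=G$. Consequently $R=P=Z(G)$ and $G$ is quasisimple. By Lemma \ref{qs}, $P\neq1$ and $G/P$ is one of the groups \eqref{exc}. So $p$ is 2 or 3, and some proper subgroup $H$ of $G$ maps onto $A_5$. Then $w(H)$ also maps onto $A_5$ and is not $p$-nilpotent. This contradicts the choice of $G$.
\end{proof}

The conjecture of Bastos, Monetta and Shumyatsky needs a separate argument, because its hypothesis concerns only pairs of coprime orders.

\begin{theorem}\label{nil} Let $w$ be a multilinear commutator word and $G$ a finite group. Then $w(G)$ is nilpotent if and only if $|xy|=|x||y|$ for all $w$-values $x,y\in G$ of coprime orders.
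\end{theorem}
\begin{proof} The condition is clearly necessary, and it implies $(C_p)$ for every prime $p$. Let $G$ be a group of least order that satisfies all the conditions $(C_p)$ and in which $w(G)$ is not nilpotent.

Suppose that $G$ is soluble. By Lemma \ref{sol}, $w(G)$ induces a $p$-group on every chief factor of $G$ inside $O_p(G)$. Being normal in $G$, it centralizes that factor. By the theorem of Gasch\"utz, $F(G)/\Phi(G)$ is a direct product of minimal normal subgroups of $G/\Phi(G)$ and is its own centralizer. Hence $w(G)\leq F(G)$, a contradiction.

Thus $G$ is nonsoluble, while all its proper subgroups are soluble. For each prime $p$, Theorem \ref{stable} and Lemma \ref{cent} show that $C_G(O_p(G))\not\leq\Phi(G)$, whence $O_p(G)\leq Z(G)$. So $\Phi(G)$ is central, and $G$ is quasisimple with $G/Z(G)$ minimal simple. This contradicts Lemma \ref{qs}, since none of the groups \eqref{exc} is minimal simple.
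\end{proof}

\section{Commutators of conjugate elements}
Wilson \cite{wilson} proved that solubility of a finite group can be expressed by a single first-order sentence. The sentence says that no element $g\neq1$ is a product of 56 commutators of conjugates of $g$. Lifting generating pairs as in Section 2 gives a much shorter one. It seems plausible that even one commutator is enough, but we have not been able to prove this.

\begin{theorem}\label{two} A finite group $G$ is soluble if and only if, for elements $g,u_1,u_2,u_3,u_4\in G$, the equality
$$g=[g^{u_1},g^{u_2}][g^{u_3},g^{u_4}]$$
implies that $g=1$.
\end{theorem}
\begin{proof} If the equality holds, the normal closure of $g$ is perfect. So $g=1$ when $G$ is soluble.

Call $(g,c_1,c_2)$ a \emph{solution} if $g=c_1c_2$ and each $c_i$ is a commutator of two conjugates of $g$. We first show that every minimal simple group $S$ has a solution with $\langle c_1,c_2\rangle=S$.

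Let $S=Sz(q)$, or $S=L_2(q)$ with $q$ even. All involutions are conjugate, and each element of odd order is inverted by one of them. By Lemma \ref{cop}(1), each element of odd order is a commutator of involutions. In $Sz(q)$ we apply \eqref{sz} to an involution $g$. In $L_2(q)$ take $c_1$ of order $q+1$ and an involution $g$ that does not invert $c_1$. The only maximal subgroup containing $c_1$ is its dihedral normalizer, so $\langle c_1,g\rangle=S$. The element $c_2=c_1^{-1}g$ is not an involution, and hence has odd order.

Let $S=L_2(q)$ with $q$ odd, and let $s$ generate $\mathbb F_q^*$. Take for $c_1,c_2$ the images of
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad\text{where } z=s+s^{-1}-2\neq0.$$
The product of these matrices has eigenvalues $s,s^{-1}$. So $g=c_1c_2$ has order $(q-1)/2$ and acts without nontrivial fixed points on a Sylow subgroup of order $q$. By Lemma \ref{cop}(1), $(g,c_1,c_2)$ is a solution. The commutator of the two matrices has trace $2+z^2$, so $\langle c_1,c_2\rangle=S$ by $(*)$ when $q\geq13$. When $q=7$, any two distinct Sylow 7-subgroups generate $S$.

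Let $S=L_3(3)$, and let $g$ be the third matrix in \eqref{mat}. Apply Lemma \ref{cop}(1) to the subgroups $A_4$ and $13{:}3$ from the proof of Lemma \ref{loc}. It shows that all elements of order 2 or 13 are commutators of conjugates of $g$. Put $c_1=\operatorname{diag}(-1,1,-1)$ and $c_2=c_1g$. The characteristic polynomial $\xi^3-\xi-1$ of $c_2$ is irreducible, so $|c_2|=13$. No maximal subgroup of $S$ has order divisible by 26, and hence $\langle c_1,c_2\rangle=S$.

Now let $G$ have a nilpotent normal subgroup $M$ with $G/M=S$. We show by induction on $|M|$ that the solution just found lifts to $G$. Let $N\leq Z(M)$ be a minimal normal subgroup of $G$. Lifting a solution from $G/N$, we obtain $g\in G$ and commutators $c_1,c_2$ of conjugates of $g$ such that $c_1c_2=gn$ with $n\in N$. If $N$ is central, then $(gn,c_1,c_2)$ is a solution. Otherwise
$$N=[N,S]=[N,c_1^{c_2}][N,c_2].$$
As $m_1,m_2$ range over $N$, the product
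$$c_1^{m_1}c_2^{m_2}=c_1c_2[c_1,m_1]^{c_2}[c_2,m_2]$$
therefore ranges over $gN$. So $(g,c_1^{m_1},c_2^{m_2})$ is a solution for suitable $m_1,m_2$.

The image of $g$ in $S$ is nontrivial. Applying this to a minimal nonsoluble subgroup and its Frattini subgroup, we see that every nonsoluble finite group has a solution with $g\neq1$.
\end{proof}

\end{document}
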